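\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\usepackage{mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Rp}{{\mathbb R_+}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Qi}{Q^{\mathrm{im}}}
\newcommand{\FCK}{\mathcal{FC}(\K(X))}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\begin{center}{\Large \bf
Diffusions on the cone of Radon measures:\\[1mm] explicit construction and maximal state space
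}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}
{\bf Abstract}
\end{center}

\noindent
Let $\mu$ be the law of a measure-valued L\'evy process on a Riemannian manifold $X$. Kondratiev, Lytvynov and Vershik associated with $\mu$ two Laplace operators on the cone of discrete Radon measures. They constructed the diffusion generated by the first one under restrictions on $X$, on the L\'evy measure and on the initial state, and they left the second construction as an open problem. We construct both processes explicitly, on every connected manifold and for every L\'evy measure with a positive $C^1$ density. We also find exactly which initial states are possible: the process has continuous paths if and only if its expected truncated local mass is finite and continuous in time. The set of these states has full measure, and the process never leaves it. Outside this set, the martingale problem for the Laplace operator has no continuous solution. For the gamma measure, we describe the set in terms of the heat kernel of $X$ for both operators.}

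\section{Introduction}

A measure-valued L\'evy process on a Riemannian manifold $X$ is a random measure $\sum_i s_i\delta_{x_i}$ whose atoms $(s_i,x_i)$ form a Poisson configuration with intensity $d\lambda(s)\,dx$. Its law $\mu_\lambda$ lives on the cone $\K(X)$ of discrete Radon measures. When $\lambda$ is infinite, as it is for the gamma measure, every open set carries infinitely many atoms. If these atoms are set in motion, their sum can cease to be a Radon measure in two ways. Too much mass may arrive from far away, or the small atoms that are already present may grow too fast.

Kondratiev, Lytvynov and Vershik \cite{KLV} used the action of diffeomorphisms and positive multipliers on measures to define two Laplace operators in $L^2(\K(X),\mu_\lambda)$. The operator $L_\lambda^\K$ arises when all atoms have the same weight in the tangent space, and $L_\lambda^\M$ arises when each atom is weighted by its mass. Theorem~21 of \cite{KLV} realizes the process generated by $L_\lambda^\K$ as a system of independent atoms. It assumes that $\dim X\ge2$, that $X$ is stochastically complete and satisfies a volume doubling condition and a Gaussian heat kernel bound, and that the density of $\lambda$ satisfies four additional conditions. The initial measure has to obey a growth bound. The method comes from the study of free particles in \cite{KLR,KLR2}. For $L_\lambda^\M$, an atom can lose all its mass in finite time, and the explicit construction was posed as an open problem in \cite[Subsec.~5.2]{KLV}.

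For $X=\R^d$, $d\ge2$, the existence of the second diffusion was proved with Dirichlet forms in \cite{CKL}; related operators are studied in \cite{HKLV}. Dello Schiavo and Sodini \cite{DSS1} connected this structure with the Hellinger--Kantorovich geometry, and systems of atoms with constant masses are treated in \cite{DS}. The work closest to ours is \cite{DSS2}. For the gamma measure on a closed manifold, it computes the semigroup on exponential functions and proves essential self-adjointness. It also announces, for a later paper, a representation of the stationary process by atoms which are born and die at mass zero \cite[Sec.~1.6]{DSS2}.

In this paper, we consider a family of Laplace operators that contains both $L_\lambda^\K$ and $L_\lambda^\M$. We assume only that $X$ is connected and that $\lambda$ has a positive $C^1$ density, which is the condition under which the Laplace operator is defined in \cite{KLV}. Theorem~\ref{main} constructs the corresponding Markov process with continuous paths. Thus it removes all the additional hypotheses of \cite[Theorem~21]{KLV}, and it solves the open problem of that paper. If $\dim X\ge2$, the process is strong Markov.

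Our state space $\Theta$ is the largest possible. It consists of the measures $\eta$ such that the expected truncated mass which the atoms of $\eta$ bring to a compact region is finite and continuous in time. By Theorem~\ref{maximal}, no continuous process governed by the Laplace operator can start outside $\Theta$. Theorems~\ref{firstop} and~\ref{secondop} make $\Theta$ explicit in the main examples. For $L_\lambda^\K$, it is given by a summability condition. For $L_\lambda^\M$, there is a further obstruction at time zero, which excludes even some measures on $\R^d$ with bounded mass per unit cube.

The ingredients of the particle system are classical. The compensation of deaths by Poisson births goes back to Surgailis \cite{Sur}; paths with births are constructed in \cite{KLR2} when the killing rate is bounded. We take the newborn atoms from a Kuznetsov measure \cite{Kuz}, built by time reversal as in Mitro \cite{Mitro}. Poisson systems of excursions without spatial motion appear in \cite{PY,Shiga}. The new point is to control the sum over atoms at all times with no estimate on the heat kernel or on the drift of the masses. We use the fact that a one-dimensional diffusion cannot cross an interval quickly in both directions, whatever its drift is. This bounds the number of oscillations of the atoms of a given size, and only the logarithm of this bound enters the final estimate.

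\section{Laplace operators}

\subsection{Dirichlet forms on the cone}

Let $X$ be a connected, separable $C^\infty$ Riemannian manifold without boundary, of dimension $d\ge1$, with volume $dx$. It may be compact or incomplete. We write $p_t$ for the minimal heat semigroup of $\frac12\Delta$ and $p(t,x,y)$ for its kernel. Put $\Rp:=(0,\infty)$ and $\hat X:=\Rp\times X$. The subscript in $C_0$ and $C_0^\infty$ means compact support. Positive constants $C,c$ may change from line to line.

The space $\M(X)$ of Radon measures carries the vague topology. The cone $\K(X)$ consists of all $\eta=\sum_i s_i\delta_{x_i}\in\M(X)$ with $s_i>0$ and distinct $x_i$; the sum may be finite or empty. We call $z_i=(s_i,x_i)\in\hat X$ the atoms of $\eta$ and set $\lla\varphi,\eta\rra:=\sum_i\varphi(z_i)$. The cone is a Borel subset of $\M(X)$, and the functions $\lla\varphi,\cdot\rra$, $\varphi\in C_0(\hat X)$, generate its Borel $\sigma$-algebra \cite{HKPR}.

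Throughout the paper, $d\lambda(s)=l(s)s^{-1}\,ds$, where
\begin{equation}\label{l}
l\in C^1(\Rp),\qquad l>0,\qquad \int_{\Rp}(s\wedge1)\,d\lambda(s)<\infty.
\end{equation}
Under $\mu_\lambda$, the atoms form a Poisson configuration with intensity $d\varkappa:=d\lambda\,dx$.

Let $\FCK$ be the set of functions $F=g(\lla\varphi_1,\cdot\rra,\dots,\lla\varphi_N,\cdot\rra)$ with $g\in C_b^\infty(\R^N)$ and $\varphi_j\in C_0^\infty(\hat X)$. Fix $\beta\ge0$. If an atom of mass $s$ has weight $s^\beta$ in the tangent space, the Dirichlet form is
$$
\mathcal E(F,F):=\frac12\int_{\K(X)}\sum_i s_i^{-\beta}\Big(|\nabla_{x_i}F|^2+s_i^2(\partial_{s_i}F)^2\Big)\,d\mu_\lambda,\quad F\in\FCK.
$$
Put $\mathfrak m(s):=l(s)/s$, $\mathfrak s(s):=s^{\beta-1}/l(s)$, and
$$
L^{\Rp}\psi:=\frac1{2\mathfrak m}\Big(\frac{\psi'}{\mathfrak s}\Big)',\qquad L^{\hat X}:=L^{\Rp}+\frac1{2s^\beta}\Delta,\qquad LF:=\sum_i L^{\hat X}_{z_i}F.
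$$
As in \cite[Theorem~16]{KLV}, the Mecke formula and integration by parts give $\mathcal E(F,G)=-(LF,G)_{L^2(\mu_\lambda)}$. We keep the notation $\mathcal E$ for the closure of the form and $L$ for its generator. The choice $\beta=0$ gives $L_\lambda^\K$, and $\beta=1$ gives $L_\lambda^\M$.

\subsection{Motion of a single atom}

Let $Z$ be the diffusion on $\Rp$ with generator $L^{\Rp}$. On $[1,\infty)$, the function $\mathfrak m$ is integrable and $\mathfrak m\mathfrak s\ge s^{-2}$. By the Cauchy--Schwarz inequality, $\int_1^\infty\mathfrak s\,ds=\infty$. Hence $Z$ does not explode to $+\infty$, although it may reach $0$. Let $B$ be an independent Brownian motion on $X$, and define
\begin{equation}\label{xi}
\xi(t):=\bigg(Z(t),\,B\Big(\int_0^tZ(r)^{-\beta}\,dr\Big)\bigg),\quad t<\zeta.
\end{equation}
Here $\zeta$ is the first time at which the mass reaches $0$ or the position explodes. For $t\ge\zeta$, put $\xi(t):=\partial$, the point at infinity of $\hat X$. All functions on $\hat X$, including the constant $1$, are set equal to $0$ at $\partial$. Let $P_z$ be the law of $\xi$ started at $z$, and let $S_t\varphi(z):=\E_z\varphi(\xi(t))$.

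Thus $\xi$ is the minimal diffusion of a locally uniformly elliptic symmetric operator with $C^1$ coefficients in divergence form. We use the following standard properties of such diffusions, see \cite{FOT,Moser,SV}.

\begin{itemize}
\item[(A)] The process is strong Markov. The martingale problem for $L^{\hat X}$, and for the sum of $n$ copies of it on $\hat X^n$, has a unique solution up to explosion.
\item[(B)] The semigroup $S_t$ is $\varkappa$-symmetric, and $C_0^\infty(\hat X)$ is a core for its Dirichlet form $\mathcal E^{\hat X}$.
\item[(C)] For $t>0$, $S_t$ has a strictly positive density with respect to $\varkappa$. For bounded measurable $\varphi$, the function $S_t\varphi(z)$ is continuous on $(0,\infty)\times\hat X$.
\item[(D)] For any starting point, $n$ independent copies of $\xi$ a.s.\ do not visit a given closed submanifold of $\hat X^n$ of codimension $\ge2$ at any positive time.
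\end{itemize}
For (D), recall that such a submanifold has zero capacity, and that sets of zero capacity are polar when there is a transition density \cite[Chap.~4]{FOT}.

\subsection{Immigration}\label{imm}

Let $\mathscr W$ be the set of continuous paths $w:[0,\infty)\to\hat X\cup\{\partial\}$ such that the set of times at which $w$ is \emph{alive}, $\{t\mid w(t)\ne\partial\}$, is a nonempty interval, and the mass of $w$ is bounded on bounded time intervals. The left end of this interval is the birth time. We write $w(t)=(s_w(t),x_w(t))$. Note that, for $f\in C_0(X)$, the function $s_w(t)f(x_w(t))$, extended by $0$, is continuous on $[0,\infty)$.

For $r\ge0$, define a measure $Q_r$ on $\mathscr W$ as follows. Choose $z$ according to $\varkappa$, take independent paths $w^+,w^-$ with law $P_z$, and put
$$
w(t):=w^+(t-r)\ \text{ for }t\ge r,\qquad w(t):=w^-(r-t)\ \text{ for }0\le t\le r.
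$$
If $r$ is one of the times $t_1<\dots<t_n$, then by symmetry we have, on $\hat X^n$,
$$
Q_r\big(w(t_1)\in dz_1,\dots,w(t_n)\in dz_n\big)=\varkappa(dz_1)\prod_{j=2}^nS_{t_j-t_{j-1}}(z_{j-1},dz_j).
$$
So $Q_r$ and $Q_{r'}$ agree on the paths alive at both $r$ and $r'$. Every path is alive at a rational time. Hence there is a unique $\sigma$-finite measure $Q$ whose restriction to the paths alive at $r$ is $Q_r$, for every $r$. Let $\Qi:=Q-Q_0$ be its restriction to $\{w(0)=\partial\}$. Then
\begin{equation}\label{entrance}
\Qi(w(t)\in dz)=(1-S_t1(z))\,\varkappa(dz).
\end{equation}

A Poisson family with intensity $\Qi$ can be sampled directly. Enumerate the nonnegative rationals as $r_0=0,r_1,r_2,\dots$\,. For each $j\ge1$, take an independent sample of $\mu_\lambda$, run its atoms forward and backward from time $r_j$ by \eqref{xi}, and keep the paths that are not alive at any of $r_0,\dots,r_{j-1}$.

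\begin{definition}
Let $\eta\in\K(X)$ have atoms $z_i$. The \emph{particle system} $\mathcal N$ started at $\eta$ consists of independent paths $\xi_i$ with laws $P_{z_i}$ and an independent Poisson family of paths with intensity $\Qi$. We put
\begin{equation}\label{X}
\mathfrak X(t):=\sum_{w\in\mathcal N:\ w(t)\ne\partial}s_w(t)\,\delta_{x_w(t)},\quad t\ge0.
\end{equation}
\end{definition}

The intensity of $\mathcal N$ is $\nu=\sum_iP_{z_i}+\Qi$. If $\eta$ is random with law $\mu_\lambda$, then $\mathcal N$ is Poisson with intensity $\nu=Q$, and each $\mathfrak X(t)$ has law $\mu_\lambda$. We call this the stationary case. In both cases $\nu$ is $\sigma$-finite and, by independence,
\begin{equation}\label{exp}
\E\, e^{|\mathcal N\cap A|}\le e^{(e-1)\nu(A)}\le e^{2\nu(A)}\quad\text{for measurable }A\subset\mathscr W.
\end{equation}
Let $\mathcal G_r$ be the $\sigma$-algebra generated by the system up to time $r$. The finite-dimensional distributions of $Q$ are invariant under time shifts. Together with the marking theorem for Poisson processes, this gives:
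\begin{itemize}
\item[(M)] Given $\mathcal G_r$, the paths $w(r+\cdot)$ of the particles alive at $r$ are independent with laws $P_{w(r)}$. The paths $w(r+\cdot)$ of the particles not yet born form an independent Poisson family with intensity $\Qi$.
\end{itemize}

\begin{example}\label{noimm}
Let $X$ be stochastically complete. If $\beta=0$, there is no immigration, so that \eqref{X} is the process considered in \cite{KLV}. Indeed, put $\Lambda(s):=\lambda([s,1])\le C/s$. By the Cauchy--Schwarz inequality,
$$
\Big(\log\frac1{2\varepsilon}\Big)^2\le\log\frac{\Lambda(\varepsilon)}{\Lambda(1/2)}\,\int_\varepsilon^{1/2}\Lambda\,\mathfrak s\,ds.
$$
Hence $\int_0^{1/2}\Lambda\,\mathfrak s\,ds=\infty$, and $Z$ does not reach $0$ by Feller's test.

If $\beta=1$ and $l(s)=e^{-s}$, then $1-S_t1=\exp(-s/(e^{t/2}-1))$, see Step~1 in the proof of Theorem~\ref{secondop}. By \eqref{entrance}, the immigrants present at time $t$ form a gamma random measure multiplied by $1-e^{-t/2}$.
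\end{example}

\section{Uniform convergence of sums over atoms}

In this section, $T>0$ is fixed, and $\mathcal N,\nu$ are as in either case of Subsec.~\ref{imm}. For a continuous function $V:[0,T]\to[0,\infty)$, we define a right continuous function $\chi_V:[0,T]\to\{0,1\}$. It starts at $\one\{V(0)>0\}$, drops to $0$ when $V$ reaches $0$, and returns to $1$ when $V$ next reaches $1$. Thus
$$
\one\{V\ge1\}\le\chi_V\le\one\{V>0\}.
$$
Let $N(V)$ be the number of upward jumps of $\chi_V$, i.e., the number of passages of $V$ from $0$ to $1$. The proof of the first lemma is a bracketing argument of the kind used for empirical processes.

\begin{lemma}\label{uniform}
Let $G,\tilde G:[0,T]\times\mathscr W\to[0,1]$ and $V_k:[0,T]\times\mathscr W\to[0,\infty)$, $k\in\N$, be measurable and, for $\nu$-a.a.\ $w$, continuous in $t$. Assume that:
\begin{itemize}
\item[\rm(a)] $G\le C\sum_ke^{-k}\one\{V_k\ge1\}$ and $\sum_ke^{-k}\one\{V_k>0\}\le C\tilde G$;
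\item[\rm(b)] the function $t\mapsto\int\tilde G(t,w)\,d\nu(w)$ is finite and continuous;
\item[\rm(c)] $\int N(V_k)\,d\nu\le Ce^{Ck}$ for all $k$.
\end{itemize}
Then a.s.\ the series $\sum_{w\in\mathcal N}G(t,w)$ converges uniformly on $[0,T]$.
\end{lemma}

\begin{proof}
Choose sets $A_n\downarrow\varnothing$ with $\nu(\mathscr W\setminus A_n)<\infty$. The integral of $\tilde G$ over $\mathscr W\setminus A_n$ is continuous in $t$. So (b) and Dini's theorem give
$$
\varepsilon_n:=\sup_{t\le T}\int_{A_n}\tilde G(t,w)\,d\nu(w)\to0.
$$

Write $\chi_k:=\chi_{V_k}$. This function has at most $\chi_k(0)+2N(V_k)$ jumps. Let $v_k$ be the $\nu$-integral of the counting measure of its jump times. By (a)--(c), $v_k([0,T])\le Ce^{Ck}$. Hence there are points $0=t_0<\dots<t_J=T$, with $J\le Ce^{Ck}$, such that $v_k((t_j,t_{j+1}))\le1$. Let $I$ run through the sets $[t_j,t_{j+1})$ and $\{T\}$, and put
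$$
B_I:=\{w\in A_n\mid\chi_k(t,w)=1\text{ for some }t\in I\}.
$$
For \emph{each} $t\in I$, a path in $B_I$ either has $\chi_k(t)=1$ or has a jump in the interior of $I$. Therefore $\nu(B_I)\le\int_{A_n}\chi_k(t)\,d\nu+1$. Let
$$
R_{k,n}:=\max_I\big(|\mathcal N\cap B_I|-2\nu(B_I)\big)^+.
$$
By \eqref{exp}, $\E\,e^{R_{k,n}}\le J+2$, so that $\E R_{k,n}\le Ck$ by Jensen's inequality. For all $t\in[0,T]$,
$$
\sum_{w\in\mathcal N\cap A_n}\chi_k(t,w)\le2\int_{A_n}\chi_k(t)\,d\nu+2+R_{k,n}.
$$
We use this for $k>k_0$, and we use $\chi_k(t)\le\chi_k(0)+N(V_k)$ for $k\le k_0$. Summing over $k$ at a fixed $t$ and applying (a), we get
$$
\E\sup_{t\le T}\sum_{w\in\mathcal N\cap A_n}G(t,w)\le C\sum_{k\le k_0}\int_{A_n}\big(\chi_k(0)+N(V_k)\big)\,d\nu+C\varepsilon_n+C\sum_{k>k_0}ke^{-k}.
$$
Let $n\to\infty$ and then $k_0\to\infty$. The supremum on the left decreases in $n$, so it tends to $0$ a.s. Since $\mathcal N\setminus A_n$ is a.s.\ finite, the lemma follows.
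\end{proof}

We will check (c) with the following form of Doob's upcrossing inequality.

\begin{lemma}\label{doob}
Let $v\ge0$ and $\rho\ge0$ be bounded measurable functions on $[0,T]\times\hat X$ and $\hat X$, respectively, and let $V(t,w):=v(t,w(t))$. Assume that, along the motion of a single atom started at any time from any point, $V-\int\rho\,dt$ is a continuous supermartingale or $V+\int\rho\,dt$ is a continuous submartingale. Assume also that, for $\Qi$-a.a.\ $w$, $V(\cdot,w)$ vanishes near the birth time. Then
$$
\int N(V)\,d\nu\le\int\bigg(V(T,w)+\int_0^T\rho(w(t))\,dt\bigg)d\nu(w).
$$
The same holds with $P_z$ in place of $\nu$.
\end{lemma}

\begin{proof}
Consider one atom started at time $r$. Each interval on which $\chi_V=0$ begins at a zero of $V$. Therefore
$$
N(V)\le\int_r^T(1-\chi_V)\,dV\le V(T)-\int_r^T\chi_V\,dV.
$$
The same is true of $N(V)\wedge j$ if $\chi_V$ is kept equal to $1$ after the $j$-th passage. Apply optional stopping to the middle expression in the supermartingale case and to the last one in the submartingale case, and let $j\to\infty$. This gives the inequality for one atom, hence for $P_z$, $\sum_iP_{z_i}$ and $Q_0$.

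For $\Qi$, let $r_n(w)$ be the first of the times $jT/n$, $1\le j\le n$, at which $w$ is alive. On $\{r_n=r\}$, the path after $r$ is the motion of a single atom. So the inequality holds for the number of passages during $[r_n,T]$. For a.a.\ $w$, this number equals $N(V)$ when $n$ is large, and Fatou's lemma completes the proof.
\end{proof}

The next lemma replaces all assumptions on $l'/l$.

\begin{lemma}\label{cutoff}
For each $k\in\N$, there is a nondecreasing function $\psi_k\in C^2(\Rp)$, equal to $0$ on $(0,e^{-k-1}]$ and to $1$ on $[e^{-k},\infty)$, such that one of the two functions $\pm L^{\Rp}\psi_k$ is bounded above by $2e^{\beta(k+1)}$.
\end{lemma}

\begin{proof}
Let $a:=e^{-k-1}$ and $b:=e^{-k}$. Put $q_+(s):=\int_a^s\mathfrak m$ and $q_-(s):=\int_s^b\mathfrak m$. Then
$$
\int_a^b\mathfrak s\,(q_++q_-)=\int_a^b\mathfrak s\int_a^b\mathfrak m\ge\bigg(\int_a^bs^{\beta/2-1}\,ds\bigg)^2\ge a^\beta.
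$$
Suppose that $\int_a^b\mathfrak s\,q_+\ge a^\beta/2$; the other case is symmetric. Let $q(s):=\theta_2(s)\int_a^s\theta_1\mathfrak m$, where $\theta_1,\theta_2$ are smooth monotone functions with values in $[0,1]$ that vanish near $a$ and near $b$, respectively. Then $q\ge0$ has compact support in $(a,b)$, and $q'\le\mathfrak m$. If $\theta_1=\theta_2=1$ on a large enough subinterval, then $\int\mathfrak s\,q\ge a^\beta/4$. Define $\psi_k$ by $\psi_k'=\mathfrak s\,q/\int\mathfrak s\,q$. We get
$L^{\Rp}\psi_k=q'/(2\mathfrak m\int\mathfrak s\,q)\le2a^{-\beta}$.
\end{proof}

\section{Diffusion processes}

\subsection{Construction of the process}

Let $\mathcal C:=\{f\in C_0(X)\mid0\le f\le1\}$. For $f\in\mathcal C$, put $\phi_f(s,x):=(s\wedge1)f(x)$.

\begin{definition}
The set $\Theta$ consists of all $\eta\in\K(X)$ such that, for each $f\in\mathcal C$, the function
\begin{equation}\label{mean}
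t\mapsto\lla S_t\phi_f,\eta\rra=\sum_i\E_{z_i}\phi_f(\xi(t))
\end{equation}
is finite and continuous on $[0,\infty)$.
\end{definition}

The terms of \eqref{mean} are nonnegative and continuous. By Dini's theorem, $\eta\in\Theta$ if and only if these series converge locally uniformly on $[0,\infty)$. It suffices to check this for countably many $f$ and at rational times, so $\Theta$ is a Borel set. It is also stable under a change of finitely many atoms. For $0\le\varphi<1$, we write $e_\varphi(\eta):=\prod_i(1-\varphi(z_i))$.

\begin{theorem}\label{main}
Let $X$ be any connected Riemannian manifold, let $l$ satisfy \eqref{l}, and let $\beta\ge0$. Then $\mu_\lambda(\Theta)=1$, and the process \eqref{X} has the following properties.

{\rm(i)} If $\eta\in\Theta$, then a.s.\ $\mathfrak X(t)\in\Theta$ for all $t\ge0$ and the path $t\mapsto\mathfrak X(t)$ is continuous. If $\eta\in\K(X)\setminus\Theta$, then a.s.\ $\mathfrak X$ is not a continuous path in $\M(X)$.

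{\rm(ii)} The laws of $\mathfrak X$ on $C([0,\infty)\to\Theta)$, for $\eta\in\Theta$, form a conservative time homogeneous Markov process. Its transition function $\mathbb P_t$ is determined by
\begin{equation}\label{transition}
\mathbb P_te_\varphi=e_{S_t\varphi}\,\exp\bigg[-\int_{\hat X}(\varphi-S_t\varphi)\,d\varkappa\bigg],\quad\varphi\in C_0(\hat X),\ 0\le\varphi<1.
\end{equation}
If $d\ge2$, the process is strong Markov.

{\rm(iii)} For $t>0$ and $F\in L^2(\K(X),\mu_\lambda)$, we have $\mathbb P_tF=e^{tL}F$ $\mu_\lambda$-a.e.
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem~21]{KLV}, the state space used there is contained in $\Theta$, by Example~\ref{noimm} and the second part of (i). Example~\ref{flat} shows that it can be much smaller. For $\beta=1$, the theorem gives the construction asked for in \cite[Subsec.~5.2]{KLV}. For the gamma measure on a closed manifold, \eqref{transition} corresponds to formula (1.9) of \cite{DSS2}. For $d=1$, we do not claim the strong Markov property.
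\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $T\in\N$ and $f\in\mathcal C$.

Step 1. \emph{If $\eta\in\Theta$, and also in the stationary case, the series $\sum_{w\in\mathcal N}\phi_f(w(t))$ a.s.\ converges uniformly on $[0,T]$.}

Choose smooth $f_1,f_2\in\mathcal C$ with $f_1=1$ on $\supp f$ and $f_2=1$ on $\supp f_1$. Let $\Psi_k(s,x):=\psi_k(s)f_1(x)$. We apply Lemma~\ref{uniform} with
$$
G=\phi_f(w(t)),\qquad\tilde G=\phi_{f_2}(w(t)),\qquad V_k=\Psi_k(w(t)).
$$
Condition (a) follows by summing geometric series. The $Q$-integral of $\tilde G$ equals the finite constant $\int\phi_{f_2}\,d\varkappa$. It is the sum of the integrals with respect to $Q_0$ and $\Qi$. Both are lower semicontinuous in $t$ by Fatou's lemma, so both are continuous. With the definition of $\Theta$, this gives (b).

The function $L^{\hat X}\Psi_k=f_1L^{\Rp}\psi_k+\frac12s^{-\beta}\psi_k\Delta f_1$ is bounded. By Lemma~\ref{cutoff}, it is either everywhere $\le\rho_k$ or everywhere $\ge-\rho_k$, where
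\begin{equation}\label{rho}
\rho_k(s,x):=Ce^{\beta k}\,\one\{s>e^{-k-1}\}f_2(x)\le Ce^{(\beta+1)k}\phi_{f_2}(s,x).
\end{equation}
The mass of a path is locally bounded, so $\Psi_k(w(t))$ vanishes near every time at which $w(t)=\partial$. By It\^o's formula, $\Psi_k(\xi(t))-\int_0^tL^{\hat X}\Psi_k(\xi(r))\,dr$ is a continuous martingale. Since $\Psi_k\le e^{k+1}\phi_{f_2}$, Lemma~\ref{doob} and (b) give $\int N(V_k)\,d\nu\le Ce^{(\beta+1)k}$. This is (c), and the claim follows.

Apply the claim also to $f_1$. All but finitely many $w\in\mathcal N$ then satisfy $\phi_{f_1}(w(t))<1$ on $[0,T]$, and for these paths $s_w(t)f(x_w(t))=\phi_f(w(t))$. So the series $\la f,\mathfrak X(t)\ra$ converges uniformly. Taking a sequence of functions $f$ that exhausts $X$, we see that $\mathfrak X$ is a.s.\ a continuous path in $\K(X)$.

Step 2. \emph{Necessity of the condition $\eta\in\Theta$.}

Let $\eta\in\K(X)$, and suppose that $\mathfrak X$ is continuous in $\M(X)$ with positive probability. On this event, Dini's theorem gives
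$$
D_n:=\sup_{t\le T}\sum_{i>n}\phi_f(\xi_i(t))\to0.
$$
By Kolmogorov's zero-one law, $D_n\to0$ a.s. Since $e^{-u}\le1-u/2$ on $[0,1]$, independence yields
\begin{equation}\label{laplace}
\E\,e^{-D_n}\le\exp\bigg[-\frac12\sum_{i>n}S_t\phi_f(z_i)\bigg],\quad t\le T.
\end{equation}
The left hand side tends to $1$, so \eqref{mean} converges uniformly on $[0,T]$. Thus $\eta\in\Theta$. This proves the second part of (i). Combined with the stationary case of Step~1 and Fubini's theorem, it also gives $\mu_\lambda(\Theta)=1$. From now on, $\eta\in\Theta$.

Step 3. \emph{Let $\varphi\in C_0(\hat X)$, $0\le\varphi\le1$. Then a.s.\ the series $\sum_{w\in\mathcal N}S_t\varphi(w(r))$ converges uniformly in $(t,r)\in[0,T]^2$, and its terms are continuous in $r$.}

We may assume that $\varphi\ne0$. By (C), $\varphi\le C_RS_v\varphi$ for $1\le v\le R$. Hence
\begin{equation}\label{harnack}
S_t\varphi\le C_RS_{t'}\varphi\quad\text{if }1\le t'-t\le R.
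\end{equation}
We first show that $S_t\varphi(\xi(r))\to0$ as $r\uparrow\zeta$, a.s.\ on $\{\zeta<\infty\}$. Fix $t,\varepsilon>0$ and an exhaustion of $\hat X$ by compact sets $\Lambda_n$. Let $\sigma_n$ be the hitting time of $\{S_t\varphi>\varepsilon\}\setminus\Lambda_n$. By the strong Markov property,
$$
\varepsilon P_z(\sigma_n\le R)\le\E_z\big[\varphi(\xi(\sigma_n+t));\,\sigma_n\le R\big].
$$
If $\sigma_n\le R$ for all $n$, then $\sigma_n\uparrow\zeta$, so $\xi(\sigma_n+t)=\partial$ for large $n$. Thus the right hand side tends to $0$, which proves the convergence. By \eqref{harnack}, it is locally uniform in $t\ge0$. Since $Q$ is built from reversed copies of $\xi$, the same convergence holds at the birth time of $\Qi$-a.e.\ path.

Put $u:=2T+1$ and $G(r,w):=S_{u-r}\varphi(w(r))$ for $r\le T$. By the above and (C), both $G$ and $S_t\varphi(w(r))$ are continuous in $r$ for $\nu$-a.a.\ $w$. Along the motion of a single atom, $G$ is a martingale. By \eqref{entrance} and symmetry,
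$$
\int G(r,w)\,d\nu(w)=\lla S_u\varphi,\eta\rra+\int_{\hat X}\varphi\,(S_{u-r}1-S_u1)\,d\varkappa,
$$
which is finite and continuous in $r$. Lemma~\ref{doob}, with $\rho=0$, applies to the submartingales
$$
V_k:=\frac{(G-e^{-k-1})^+}{e^{-k}-e^{-k-1}}
$$
and gives $\int N(V_k)\,d\nu\le Ce^k$. By Lemma~\ref{uniform} with $\tilde G=G$, the series $\sum_wG(r,w)$ converges uniformly. Finally, $S_t\varphi(w(r))\le CG(r,w)$ on $[0,T]^2$ by \eqref{harnack}.

Step 4. \emph{A.s.\ the series $\sum_{w\in\mathcal N}S_t\phi_f(w(r))$ converges uniformly on $[0,T]^2$.}

Choose $\theta_n\in C_0(\hat X)$ with $0\le\theta_n\uparrow1$, and put $\phi^{(n)}:=(1-\theta_n)\phi_f$. By Step~1 and Dini's theorem,
$$
D_n':=\sup_{v\le2T}\sum_{w\in\mathcal N}\phi^{(n)}(w(v))\to0\quad\text{a.s.}
$$
Let $\Sigma_n(t,r):=\sum_wS_t\phi^{(n)}(w(r))$. Using (M) and arguing as in \eqref{laplace}, we get, for fixed $t,r\le T$,
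$$
1-e^{-\Sigma_n(t,r)/2}\le\E\big[1-e^{-D_n'}\mid\mathcal G_r\big]\quad\text{a.s.}
$$
By Doob's maximal inequality, the supremum of $\Sigma_n$ over rational $t,r$ tends to $0$ in probability. It decreases in $n$, so it tends to $0$ a.s. The function $\Sigma_n$ is lower semicontinuous in each variable, so this is also its supremum over $[0,T]^2$. It remains to apply Step~3 to $\varphi=\theta_n\phi_f$.

Step 5. \emph{Collisions and the end of the proof of} (i).

Finitely many particles that are alive at a time $r>0$ are all alive at some earlier rational time. Hence (M), (C) and (D) apply to them. If $d\ge2$, then a.s.\ no two particles ever have the same position, so the atoms of $\mathfrak X(r)$ are exactly the points $w(r)\neq\partial$. If $d=1$, this is a.s.\ true at each fixed time. Moreover, for $d=1$ the sets $\{x_1=x_2=x_3\}$ and $\{x_1=x_2,\,x_3=x_4\}$ have codimension $2$. So a.s., at every time, at most one pair of particles shares a position.

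In either case, the atoms of $\mathfrak X(r)$ differ from the points $w(r)$ in at most finitely many places. Step~4 now shows that a.s.\ $\mathfrak X(r)\in\Theta$ for all $r$.

Step 6. \emph{Proof of} (ii).

There are no collisions at a fixed time, so the Markov property follows from (M). The initial particles contribute the factor $e_{S_t\varphi}(\eta)$ to $\E\,e_\varphi(\mathfrak X(t))$. By \eqref{entrance} and symmetry, the immigrants contribute the exponential in \eqref{transition}. The functions $e_\varphi$ form a multiplicative class that generates the Borel $\sigma$-algebra, so they determine $\mathbb P_t$.

Let $d\ge2$. By Steps 3 and 5, the functions $r\mapsto e_\varphi(\mathfrak X(r))$ and $r\mapsto\mathbb P_te_\varphi(\mathfrak X(r))$ are a.s.\ continuous. The identity
$$
\E\big[e_\varphi(\mathfrak X(\sigma+t));A\big]=\E\big[\mathbb P_te_\varphi(\mathfrak X(\sigma));A\big],\quad A\in\mathcal G_\sigma,
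$$
holds for finite stopping times $\sigma$ with countably many values. By approximation from above, it extends to all finite stopping times of $(\mathcal G_{r+})$ and all $A\in\mathcal G_{\sigma+}$. This is the strong Markov property.

Step 7. \emph{Proof of} (iii).

We identify $L^2(\mu_\lambda)$ with the symmetric Fock space over $L^2(\hat X,\varkappa)$ through multiple Poisson integrals, see \cite{LP,Sur}. For integrable $\varphi$ with $0\le\varphi<1$, the function $e_\varphi\exp(\int\varphi\,d\varkappa)$ corresponds to the exponential vector $((-\varphi)^{\otimes n}/n!)_{n\ge0}$. Since $\mu_\lambda$ is invariant, $\mathbb P_t$ is a contraction in $L^2(\mu_\lambda)$. Therefore \eqref{transition} shows that $\mathbb P_t$ is the second quantization $\Exp(S_t)$.

Let $\tilde{\mathcal E}$ be the closed form of this semigroup. The annihilation operator is $D_{(s,x)}F(\eta)=F(\eta+s\delta_x)-F(\eta)$. By the chaos expansion, $F$ belongs to the domain of $\tilde{\mathcal E}$ whenever $DF\in L^2(\mu_\lambda;D(\mathcal E^{\hat X}))$, and then
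$$
\tilde{\mathcal E}(F,F)=\int_{\K(X)}\mathcal E^{\hat X}\big(DF(\eta),DF(\eta)\big)\,d\mu_\lambda(\eta).
$$
This applies to $F\in\FCK$, and the Mecke formula gives $\tilde{\mathcal E}(F,F)=\mathcal E(F,F)$.

Next, let $\varphi\in C_0^\infty(\hat X)$, $0\le\varphi<1$. Then $e_{\varepsilon\varphi}\in\FCK$ for $0\le\varepsilon\le1$, and the corresponding exponential vector is analytic in $\varepsilon$ in the form norm. So the form closure of $\FCK$ contains all $\varphi^{\otimes n}$. By polarization, it contains the algebraic Fock space over $C_0^\infty(\hat X)$, which is a core for $\tilde{\mathcal E}$ by (B). Hence $\tilde{\mathcal E}=\mathcal E$.
\end{proof}

\subsection{Maximality of the state space}

Part (i) of Theorem~\ref{main} concerns one particular construction. We now show that no other construction allows more initial states. A \emph{continuous solution of the martingale problem} is an adapted process $\mathfrak Y$ with continuous paths in $\K(X)$ such that
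\begin{equation}\label{mp}
F(\mathfrak Y(t))-F(\mathfrak Y(0))-\int_0^tLF(\mathfrak Y(r))\,dr
\end{equation}
is a continuous local martingale for each $F\in\FCK$.

\begin{theorem}\label{maximal}
Let $d\ge2$ and $\eta\in\K(X)$. The martingale problem has a continuous solution with $\mathfrak Y(0)=\eta$ if and only if $\eta\in\Theta$. In this case, $\mathfrak X$ is a solution.
\end{theorem}

\begin{remark}
Multiplying $l$ by a constant multiplies $\Qi$ by the same constant but does not change $L$ on $\FCK$. So the solution is not unique when $\Qi\ne0$. The rate of immigration is fixed by the requirement that $\mu_\lambda$ be invariant.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{maximal}]
Let $\eta\in\Theta$ and $F\in\FCK$. The function $F$ depends only on the atoms in some compact set $\Lambda\subset\hat X$, and $|LF|$ is at most a constant times their number. Let $n_\Lambda$ be the number of paths in $\mathcal N$ that visit $\Lambda$ during $[0,T]$. We have $\Lambda\subset\{\Psi_k=1\}$ for suitable $f_1$ and $k$, so $\E\,n_\Lambda<\infty$ by Step~1 above.

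Divide $[0,T]$ into $n$ equal intervals. Let $M_n$ start at $0$ and have, on each interval, the increments of \eqref{mp} computed for the particles alive at its left end. By (M) and It\^o's formula, $M_n$ is a martingale; here one first takes finitely many particles and then uses dominated convergence. The increments of $F$ telescope, except on at most $n_\Lambda$ intervals, so $|M_n|\le C(1+n_\Lambda)$. An immigrant needs a positive time to reach $\Lambda$. Hence a.s., for large $n$, $M_n$ coincides with \eqref{mp} for $\mathfrak Y=\mathfrak X$. By dominated convergence, $\mathfrak X$ is a solution.

Conversely, let $\mathfrak Y$ be a solution. Take $F=g(\lla\varphi,\cdot\rra)$, where $g(u)=u$ or $g(u)=u^2$ on a large interval. We find that, for $\varphi,\psi\in C_0^\infty(\hat X)$, the processes
$$
M^\varphi(t):=\lla\varphi,\mathfrak Y(t)\rra-\int_0^t\lla L^{\hat X}\varphi,\mathfrak Y(r)\rra\,dr
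$$
are continuous local martingales with
\begin{equation}\label{bracket}
d\la M^\varphi,M^\psi\ra=\lla L^{\hat X}(\varphi\psi)-\varphi L^{\hat X}\psi-\psi L^{\hat X}\varphi,\mathfrak Y(t)\rra\,dt.
\end{equation}
In particular, the set $\gamma_t$ of atoms of $\mathfrak Y(t)$ is a vaguely continuous path of locally finite subsets of $\hat X$, without multiple points. A small neighborhood of a point of $\gamma_t$ therefore contains exactly one point of $\gamma_r$ for $r$ close to $t$. So each atom lies on a unique maximal continuous curve of atoms, defined on a relatively open time interval. At a finite endpoint not in this interval, the curve tends to $\partial$, since a cluster point in $\hat X$ would allow us to extend it.

Let $\xi_i$ be the curve that starts at $z_i$; it is adapted. Let $\theta\in C_0^\infty(\hat X)$. Consider the open set of times at which $\xi_i(t)$ lies in the interior of $\{\theta=1\}$ and is the only atom in $\supp\theta$. On this set, $\varphi(\xi_i(t))=\lla\theta\varphi,\mathfrak Y(t)\rra$. With a fixed countable family of functions $\theta$, such sets cover the lifetime of $\xi_i$. By localization,
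$$
\varphi(\xi_i(t))-\int_0^tL^{\hat X}\varphi(\xi_i(r))\,dr
$$
is a local martingale up to this lifetime. For different $i$, the functions $\theta$ can be chosen with disjoint supports, so these local martingales are orthogonal by \eqref{bracket}. Thus $(\xi_1,\dots,\xi_n)$ solves the martingale problem in (A) until one of the curves dies. Apply uniqueness up to that time, then to the surviving curves, and so on. It follows that the $\xi_i$ are independent with laws $P_{z_i}$.

For $f\in\mathcal C$, split $\la f,\mathfrak Y(t)\ra$ into the contribution of the curves $\xi_i$ and that of all other curves. Both parts are lower semicontinuous in $t$, and their sum is finite and continuous. So the first part is continuous. The argument of Step~2 above now gives $\eta\in\Theta$.
\end{proof}

\section{The state space for the two Laplace operators}

\subsection{The operator $L_\lambda^\K$}

For $\beta=0$, continuity of \eqref{mean} already follows from its local integrability. Fix $x_0\in X$.

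\begin{theorem}\label{firstop}
Let $\beta=0$ and $\eta=\sum_is_i\delta_{x_i}\in\K(X)$.

{\rm(i)} $\eta\in\Theta$ if and only if $\int_0^T\lla S_t\phi_f,\eta\rra\,dt<\infty$ for all $T>0$ and $f\in\mathcal C$.

{\rm(ii)} If $sl'(s)/l(s)$ is bounded on $(0,1]$, then $\eta\in\Theta$ if and only if
$$
\sum_i(s_i\wedge1)\,p(t,x_0,x_i)<\infty\quad\text{for all }t>0.
$$
\end{theorem}

\begin{proof}
(i) Only sufficiency needs a proof. For $T'\in[T,T+1]$, Lemma~\ref{doob} gives
$$
P_z\big(\Psi_k(\xi(t))=1\text{ for some }t\le T\big)\le\one\{\Psi_k(z)>0\}+S_{T'}\Psi_k(z)+\int_0^{T'}S_t\rho_k(z)\,dt.
$$
Since $\beta=0$, the definition in \eqref{rho} implies $\sum_ke^{-k}\rho_k\le C\phi_{f_2}$. Multiply by $e^{-k}$, sum over $k$, and average over $T'$. This yields
$$
\E_z\sup_{t\le T}\phi_f(\xi(t))\le C\phi_{f_2}(z)+C\int_0^{T+1}S_t\phi_{f_2}(z)\,dt.
$$
The right hand side is summable over the atoms of $\eta$, so \eqref{mean} converges uniformly on $[0,T]$.

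(ii) Let $\vartheta$ be a smooth nondecreasing function on $\Rp$, equal to $s$ near $0$ and constant on $[1,\infty)$. Then $|L^{\Rp}\vartheta|\le C\vartheta$, so $\E_s\vartheta(Z(t))$ lies between $e^{-Ct}\vartheta(s)$ and $e^{Ct}\vartheta(s)$. Hence $S_t\phi_f(s,x)$ is comparable to $(s\wedge1)p_tf(x)$ for $t\le T$. Since $f\le Cp(v,x_0,\cdot)$ for $1\le v\le T+1$, we have $p_tf\le Cp(T+1,x_0,\cdot)$ for $t\le T$. Conversely, if $f(x_0)>0$, the local parabolic Harnack inequality near $x_0$ gives $p(t,x_0,x)\le C_t\int_t^{t+1}p_vf(x)\,dv$ for all $x$. Now apply (i).
\end{proof}

\begin{example}\label{flat}
Part (ii) covers both examples of $l$ in \cite{KLV}. For $X=\R^d$, it gives
$$
\Theta=\Big\{\eta\in\K(\R^d)\ \Big|\ \sum_i(s_i\wedge1)e^{-\varepsilon|x_i|^2}<\infty\text{ for all }\varepsilon>0\Big\}.
$$
In the state space of \cite{KLV}, the number of atoms of mass $\ge1$ in a ball grows at most polynomially with the radius. Also, the ordered masses in a bounded set decay faster than any power of their index. Neither restriction is needed.
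\end{example}

\subsection{The operator $L_\lambda^\M$ for the gamma measure}

For $u>0$, define
$$
h_u(a):=\frac u{\sqrt{2\pi a^3}}\exp\bigg[-\frac{(u+a/2)^2}{2a}\bigg],\qquad\Pi_u:=\int_0^\infty h_u(a)\,p_a\,da.
$$
The function $h_u$ is the density of the first passage time to level $u$ of a Brownian motion with drift $-\frac12$. Its integral is $e^{-u}$, and $\Pi_u=\exp[-u(\frac12+(\frac14-\Delta)^{1/2})]$. Fix a nonzero $f_0\in\mathcal C$, and put
$$
H_t(s,x):=t\,e^{-s/t}\,\big(\Pi_{1+\log^+(t/s)}f_0\big)(x).
$$

\begin{theorem}\label{secondop}
Let $\beta=1$, and let $l$ be a positive multiple of $e^{-s}$. Then $\eta\in\K(X)$ belongs to $\Theta$ if and only if
\begin{equation}\label{criterion}
\lla H_t,\eta\rra<\infty\ \text{ for all }t>0,\qquad\lim_{t\to0}\lla H_t,\eta\rra=0.
\end{equation}
\end{theorem}

\begin{proof}
Step 1. \emph{Reductions.} For $u'\ge u\ge1$ and $0\le a'\le2$, the formula for $h_u$ gives $h_{u'}\le Ch_u$ and $h_u(a-a')\le Ch_u(a)$ for $a>a'$. Hence, on nonnegative functions,
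\begin{equation}\label{Pi}
\Pi_{u'}\le C\Pi_u,\qquad p_{a'}\Pi_u\le C\Pi_u.
\end{equation}
Also $f\le C_v\Pi_vf_0$ for $f\in\mathcal C$ and $v>0$. It follows that a change of $f_0$ changes $H_t$ only by bounded factors, that $H_t\le C_RH_{t'}$ for $t\le t'\le Rt$, and that $p_af\le C\Pi_1f$ for $a\le2$.

Each $H_t(z)$ tends to $0$ as $t\to0$. Therefore \eqref{criterion} is equivalent to the uniform convergence of $\sum_iH_t(z_i)$ on every interval $(0,T]$.

In \eqref{mean}, it suffices to take for $f$ the positive Dirichlet ground state of a relatively compact smooth domain, extended by $0$; if $X$ is compact, take $f=1$. Then
\begin{equation}\label{ground}
p_af\ge e^{-\kappa a}f,\quad a\ge0,
\end{equation}
for some $\kappa\ge0$. We may also assume that $f_0=f$.

Let $Y$ solve $dY=\sqrt Y\,dW$ and be absorbed at $0$, and let $A(t):=\int_0^tY^{-1}\,dr$. Recall that $Y$ is a martingale and $P_s(Y(t)=0)=e^{-2s/t}$, see \cite[Chap.~XI]{RY}. We have $Z(t)=e^{-t/2}Y(\tau)$ and $\int_0^tZ^{-1}\,dr=A(\tau)$, where $\tau=2(e^{t/2}-1)$. So $\eta\in\Theta$ if and only if, for every such $f$, the series $\sum_im_t(z_i)$ converges locally uniformly, where
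$$
m_t(s,x):=\E_s\big[(Y(t)\wedge1)\,p_{A(t)}f(x)\big].
$$
Let $K$ be a compact neighborhood of $\supp f$. Since $m_t(s,x)\le s$, the atoms with $x_i\in K$ cause no problem. It is thus enough to prove that
\begin{align}
H_t(s,x)&\le\frac{C_T}t\int_0^{Ct}m_r(s,x)\,dr,&&t\le T,\label{lower}\\
m_t(s,x)&\le CH_{Ct}(s,x),&&x\notin K.\label{upper}
\end{align}

Step 2. \emph{Proof of \eqref{lower}.} Let $\sigma_0$ be the first time at which $Y\le t$, and let $\sigma$ be the next time at which $Y=et$. With probability at least $e^{-s/(2t)}$, we have $\sigma_0\le4t$, and then $A(\sigma_0)\le4$.

In the clock $A$, the process $\log Y$ is a Brownian motion with drift $-\frac12$. So $A(\sigma)-A(\sigma_0)$ has the defective density $h_u$, with $u=1+\log^+(t/s)$. Given that it equals $a$, the process $R:=\log(et/Y)$ is, in this clock, a three-dimensional Bessel bridge from $u$ to $0$ of length $a$, see e.g.\ \cite{BCP}. Thus $R(b)$ is the norm of a Gaussian vector in $\R^3$ whose coordinates are independent with variance $b(a-b)/a$. Consequently,
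$$
\E\,e^{-R(b)}\le C\min\big\{1,(b\wedge(a-b))^{-3/2}\big\}.
$$
Since $\sigma-\sigma_0=et\int_0^ae^{-R(b)}\,db$, we have $\sigma-\sigma_0\le Ct$ with conditional probability at least $\frac12$, where $C$ does not depend on $u$ and $a$.

By scaling, with a fixed positive probability $Y\ge t$ throughout $[\sigma,\sigma+t]$. On the intersection of these events, $a\le A(r)\le a+5$ for $r\in[\sigma,\sigma+t]$. By \eqref{ground} and the strong Markov property,
$$
\int_0^{Ct}m_r(s,x)\,dr\ge c\,t\,(t\wedge1)\,e^{-s/(2t)}\,\Pi_uf(x),
$$
which implies \eqref{lower}.

Step 3. \emph{Supersolutions.} Let $S^0_r$ be the semigroup of $(Y,B(A))$. Its generator is $\mathscr L=\frac s2\partial_s^2+\frac1{2s}\Delta$. Choose a smooth nonincreasing function $u(s)$, equal to $1-\log s$ for $s\le1/e$ and to $1$ for $s\ge1$, and put $g(s,x):=\Pi_{u(s)}f(x)$. By \eqref{Pi}, $g(s',x)\le Cg(s,x)$ for $s'\le s$, and $g\le C\Pi_1f$.

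We have $(\partial_u^2+\partial_u+\Delta)\Pi_uf=0$, so $\mathscr Lg=0$ for $s\le1/e$. For $1\le u\le2$ and $j=1,2$, we have $|\partial_u^jh_u(a)|\le C(1+a^{-2})h_u(a)$. As $p_af\le C\Pi_uf$ for such $u$ and $a\le1$, this gives $|\partial_u^j\Pi_uf|\le C\Pi_uf$. Hence $\mathscr Lg\le Cg$ on $\hat X$.

We now use a transformation of Appell type. For $\theta\ge-1$, $b>0$ and $0\le r\le1$, let $q:=1+\theta r/2$. Direct differentiation gives
$$
(\mathscr L-\partial_r)\big[e^{-\theta s/q}g(bs/q^2,x)\big]=bq^{-2}e^{-\theta s/q}(\mathscr Lg)(bs/q^2,x).
$$
The integral of $q^{-2}$ over $[0,r]$ is $r/q$. So It\^o's formula and Fatou's lemma yield
\begin{equation}\label{appell}
S^0_r\big[e^{-\theta s}g(bs,x)\big]\le e^{Cbr/q}\,e^{-\theta s/q}\,g(bs/q^2,x).
\end{equation}
Let $\Phi(s,x):=sf(x)$. We have $f\le Cg(s,\cdot)$ for $s\ge1/4$, and therefore
$$
\Phi(s,x)\le C\int_0^1e^{-2s/\tau}g(s/\tau,x)\,d\tau+Ce^sg(s/4,x).
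$$
Indeed, for $s\le1$ it suffices to integrate over $[s/2,s]$, and for $s>1$ the second term suffices. Apply \eqref{appell} with $(\theta,b)=(2/\tau,1/\tau)$ and with $(\theta,b)=(-1,1/4)$. In both cases $br/q\le1$, and $b/q^2\le1$ at $r=1$. We obtain
\begin{equation}\label{small}
S^0_1\Phi(s,x)\le Cg(s,x)\ \text{ for }s\le1,\qquad S^0_r\Phi(1,x)\le C\Pi_1f(x)\ \text{ for }r\le1.
\end{equation}

Step 4. \emph{Proof of \eqref{upper}.} By scaling, $m_t(s,x)\le S^0_t\Phi(s,x)=tS^0_1\Phi(s/t,x)$. In view of \eqref{small} and Step~1, it remains to show that
\begin{equation}\label{large}
\E_s\big[Y(1)\,p_{A(1)}f(x)\big]\le Ce^{-cs}\,\Pi_1f(x),\quad s>1,\ x\notin K.
\end{equation}
Let $Y_*:=\min_{[0,1]}Y$. Optional stopping of the martingale $\exp[-2Y(r)/(3-r)]$ gives $P_s(Y_*\le s/2)\le e^{-s/6}$. We split the expectation into three parts.

The event $\{Y_*\le1\}$ has probability at most $Ce^{-s/6}$, and on it $A\le1$ when $Y$ first reaches $1$. By the strong Markov property, \eqref{small} and \eqref{Pi}, it contributes at most $Ce^{-s/6}\Pi_1f(x)$.

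On $\{1<Y_*\le s/2\}$, we have $A(1)\le1$. Since $\E_s[Y(1);Y_*\le s/2]\le se^{-s/6}$, this event contributes at most $Cse^{-s/6}\Pi_1f(x)$.

On the remaining event, $A(1)\le1\wedge(2/s)$. For $y\in\partial K$ and $0\le r\le a\le1$, the local exit time estimate for Brownian motion and the positivity of the heat kernel give
$p_{a-r}f(y)\le Ce^{-c/a}\le Ce^{-c/a}p_{2-r}f(y)$. By the strong Markov property at the hitting time of $K$,
$$
p_af(x)\le Ce^{-c/a}p_2f(x)\le Ce^{-c/a}\,\Pi_1f(x),\quad x\notin K,\ a\le1.
$$
So this event contributes at most $Cse^{-cs/2}\Pi_1f(x)$. This proves \eqref{large}.
\end{proof}

\begin{example}
Since $H_t(s,x)\le s$, every $\eta\in\K(X)$ of finite total mass satisfies \eqref{criterion}. In particular, $\Theta=\K(X)$ if $X$ is closed. In the setting of \cite{DSS2}, the particle system can thus be started from every discrete measure.
\end{example}

\begin{example}
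Let $X=\R^d$ and $\varrho:=(u^2+|x|^2)^{1/2}$. The kernel of $\Pi_u$ is a constant multiple of $ue^{-u/2}\varrho^{-(d+1)/2}K_{(d+1)/2}(\varrho/2)$, where $K_{(d+1)/2}$ is the modified Bessel function. Hence, up to bounded factors,
$$
H_t(s,x)\asymp t\,e^{-s/t}\,u\,\varrho^{-1-d/2}e^{-(u+\varrho)/2},\qquad u=1+\log^+(t/s).
$$
The second condition in \eqref{criterion} cannot be omitted. For each $k\in\N$, spread the total mass $2^{kd}$ evenly over the shell $2^k\le|x|<2^{k+1}$, in atoms of equal mass $\varepsilon_k\asymp\exp(-8^k)$. The resulting measure $\eta$ has bounded mass per unit cube. For fixed $t$, the $k$-th shell contributes $O(2^{-kd/2})$ to $\lla H_t,\eta\rra$. So, by \eqref{upper}, $\mathfrak X(t)$ is a.s.\ a Radon measure for each $t$. However, at the time $t_k=\varepsilon_k\exp(4^k)$, the $k$-th shell contributes at least a positive constant, and $t_k\to0$. Hence $\eta\notin\Theta$. By Example~\ref{flat}, the same measure is an admissible initial state for $L_\lambda^\K$.
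\end{example}

\end{document}
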